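\documentclass[10pt,journal]{IEEEtran}
\usepackage{cite}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{booktabs,array}
\usepackage[hidelinks]{hyperref}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newcommand{\rtm}{\ensuremath{(R,T,M)}}
\newcommand{\bl}{\ensuremath{{\cdot}}}

\begin{document}
\title{Jointly Optimal Resource Targets for Benchmarking Neutral-Atom Quantum Compilers}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
A neutral-atom compiler can trade entangling pulses against atom transport, so a reference cost measures its optimality gap only if no schedule can undercut that cost. The NAKO framework generates circuits with prescribed numbers $R$, $T$, and $M$ of Rydberg stages, routing intervals, and movement layers. Its targets are limited to $M\le 3T/2$, and $M$ is proved minimal only among schedules with minimum $R$. We remove both restrictions. There is a circuit on which one schedule attains \rtm{} and no schedule improves any of the three counts if and only if $R\ge T+1$ and either $2\le T\le M$ or $T=M\le1$. The width needed is bounded in terms of the ratio $\gamma=\max\{2,\lceil M/T\rceil\}$ alone: $2^{O(\gamma^2\log^2\gamma)}$ qubits suffice and $2^{\Omega(\gamma)}$ are necessary. For fixed $T\ge2$, the least width is $2^{\Theta(M)}$. The general construction uses large primitives found by finite search. For $M\le(4T+1)/3$, we obtain the same guarantee explicitly with eight qubits on eight sites. No proof relies on a solver.
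\end{abstract}

\section{Introduction}
\IEEEPARstart{N}{eutral-atom} processors change their connectivity by carrying atoms between entangling pulses~\cite{bluvstein2022,bluvstein2024}. Many atoms can travel at once, provided that they keep their relative order. A compiler must decide where the atoms start, which gates share a pulse, and which atoms travel together. Existing tools make these decisions by constraint solving~\cite{tan2024olsq} or by heuristic placement and routing~\cite{tan2025enola,cheng2026}, and a common evaluation model allows their outputs to be compared~\cite{khusainov2026}. Measuring their distance from the optimum also requires circuits whose optimum is known.

For fixed coupling graphs, QUEKO supplies circuits of known optimal depth~\cite{tan2021}, and QUBIKOS uses gate dependencies to chain sections of known SWAP cost~\cite{ping2025}. The closest work to ours is NAKO, by Sun et al.~\cite{nako}, which brings this approach to neutral atoms. For $R\ge T+1$ and $T\le M\le3T/2$, it constructs a circuit and a schedule with $R$ Rydberg stages, $T$ routing intervals, and $M$ movement layers. Its main theorem shows that $R$ and $T$ are minimal, and that $M$ is minimal among schedules with exactly $R$ stages.

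The first open difficulty is the condition on $M$. A compiler that spends extra pulses can run different gates of one logical layer at different times. Section~\ref{sec:motivation} shows that this can save movement on only eight qubits. Such compilers are not exceptional: OLSQ-DPQA exceeds the minimum $R$ in all 294 main runs of~\cite{nako}, so the movement guarantee covers none of those outputs.

The second difficulty is the range of targets. Circuits that require more than $3/2$ layers per interval lie outside the construction. A prescribed permutation of $Q$ atoms can require $\Omega(\log Q)$ steps~\cite{constantinides2024}, and $O(\log Q)$ steps suffice~\cite{xu2024,constantinides2024}. A circuit, however, prescribes no permutation, because the compiler chooses every placement. Other recent bounds count individual atom moves for a given gate schedule~\cite{gentil2026}, or count parallel moves for a given gate order and layout~\cite{memories2026}.

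We resolve both difficulties by proving exact movement bounds that hold for every placement and every number of pulses. Our contributions are the following.
\begin{itemize}
\item \textbf{All jointly optimal targets.} The three counts of some circuit are minimized together at \rtm{} exactly when $R\ge T+1$ and either $2\le T\le M$ or $T=M\le1$ (Theorem~\ref{thm:main}). In particular, three pulses can force any prescribed $M\ge2$.
\item \textbf{Width independent of length.} The number of qubits is bounded by a function of $M/T$, and it must grow at least exponentially in that ratio. No fixed backbone can serve all targets.
\item \textbf{Explicit small benchmarks.} Eight qubits in NAKO's eight-site workspace give joint optimality for $T\le M\le(4T+1)/3$ (Theorem~\ref{thm:eight}). The proof strengthens NAKO's solver certificate and replaces it by a short argument.
\end{itemize}
The results are theoretical, and we report no experiments.

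\section{Background and Resource Metrics}
\subsection{Constraints on Atom Motion}
We use the site model of~\cite{nako} in the following form. A \emph{slot} is a point $(x,y)\in\mathbb Z^2$, and a \emph{site} consists of a left slot $(2i,y)$ and a right slot $(2i+1,y)$. A placement assigns distinct slots to the atoms, one atom per qubit. A \emph{layer} carries a set of atoms in one acousto-optic deflector (AOD) array and leaves the others in their slots. Any two carried atoms $q,q'$ keep both signs
\begin{equation}
\operatorname{sgn}(x_q-x_{q'}),\qquad \operatorname{sgn}(y_q-y_{q'}).
\label{eq:sign}
\end{equation}
Trap transfers may change the carried set between layers, and the AOD has as many columns as needed.

A \emph{motion} of length $m$ is a sequence of placements at times $0,\ldots,m$, joined by layers. A layer is \emph{idle} if it moves nothing. A global pulse applies a controlled-$Z$ (CZ) gate in every full site. The circuit produced by a motion with pulses is its \emph{trace}. An \emph{execution} of a circuit is a motion with pulses whose trace has the prescribed gates, in the prescribed order, on every qubit. Single-qubit gates play no role in the costs and are omitted. Every circuit has at least one CZ gate.

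\subsection{From Executions to Resource Costs}
We delete the idle layers of an execution $S$ before measuring it. Then $R(S)$ counts its nonempty pulses, $T(S)+1$ counts the distinct times of these pulses, and $M(S)$ is its length. Write $t(g)$ for the time of gate $g$. An atom cannot change partner without movement. Hence, if $g$ precedes $g'$ and they share exactly one qubit,
\begin{equation}
t(g')\ge t(g)+1.
\label{eq:step}
\end{equation}

A tuple \rtm{} is \emph{jointly optimal} for a circuit if one execution attains it and every execution $S$ has $R(S)\ge R$, $T(S)\ge T$, and $M(S)\ge M$. These bounds refer to the unbounded grid, so they hold on every finite grid. A circuit \emph{contains} another if the latter is obtained by deleting gates and qubits. All our lower bounds hold for every circuit containing the stated gates.

\subsection{From Placements to Words}
A \emph{word} lists the occupied sites in order, each written $[uv]$, $[u\bl]$, or $[\bl v]$. To restrict a word to a set of atoms, erase the other atoms and drop the empty sites. We say that two words are joined by a layer with carried set $A$ if
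\begin{enumerate}
\item[(W1)] the atoms of $A$ have the same order in both, and
\item[(W2)] their restrictions to the atoms outside $A$ are equal.
\end{enumerate}

\begin{lemma}[One row suffices]\label{lem:row}
Every motion gives a sequence of words joined by layers, with the same atoms sharing sites at each time. Every such sequence with $m$ layers and $Q$ atoms is realized by a motion in one row of at most $Q(m+1)$ sites.
\end{lemma}
\begin{proof}
List the sites row by row. The signs in~\eqref{eq:sign} determine the order of two atoms in this list, which gives (W1), and (W2) is immediate. Conversely, give the sites of the first word increasing rational coordinates. In each later word, a site with an uncarried atom inherits that atom's coordinate. By (W2), these coordinates are well defined and increasing. Give the remaining sites rational coordinates in the appropriate gaps. Finally, replace all coordinates used by their ranks.
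\end{proof}

We therefore identify motions with sequences of words. Motions can be reversed, restricted to a set of atoms, or run side by side on disjoint sets of atoms. We also use three operations.

\textit{Reshaping.} Two words with the same atom order are joined by a layer that carries every atom.

\textit{Shuffling.} A \emph{shuffle} is a change of order that preserves the order within some set and within its complement. Every layer induces a shuffle. Every shuffle takes one layer if each atom is alone in a left slot before and after it. Any order of $Q$ atoms can be reached from any other in $\lceil\log_2Q\rceil$ shuffles, by sorting stably on each bit of the target rank, least significant first; compare~\cite{xu2024}.

\textit{Parking.} The atoms in a site of one word can be left uncarried from then on. Erase them from all later words. Then, one layer at a time, reinsert their site in the position that (W2) requires relative to the sites with uncarried atoms. This does not change which other atoms share sites. It also works backward in time, and for a site of new atoms.

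\begin{lemma}[Two matchings]\label{lem:two}
Any two matchings on a set of atoms are the sets of full sites of two words joined by one layer.
\end{lemma}
\begin{proof}
Treat the components of their union side by side. For a path, including an isolated atom or a common edge, list the atoms in path order and reshape. For an alternating cycle, pass from $[v_1v_2]\cdots[v_{2k-1}v_{2k}]$ to $[v_2v_3]\cdots[v_{2k-2}v_{2k-1}][v_1v_{2k}]$ by carrying every atom except $v_1$.
\end{proof}

\subsection{Motivation for Joint Optimality}\label{sec:motivation}
NAKO's $223$ primitive runs through the matchings
\begin{align*}
P_0&=\{01,23,45,67\},\\
P_1&=\{02,13,46,57\},\\
P_2&=\{04,15,26,37\}.
\end{align*}
We call this circuit a \emph{cube}. Executing it in three pulses takes three layers~\cite{nako}. The circuit $P_0P_1P_2P_1P_0$ consists of two consecutive cubes, so its five-pulse executions need six layers. With one more pulse, five layers suffice. Apply a pulse to each word below; the second column lists the atoms left uncarried by the preceding layer.
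\[
\begin{array}{ll}
{[10][23][45][76]}&\\
{[02][13][57][46]}&1,4\\
{[0\bl][2\bl][51][37][\bl4][\bl6]}&5\\
{[\bl1][3\bl][04][26][5\bl][7\bl]}&1,3,4,6\\
{[13][02][64][57]}&4\\
{[01][32][45][67]}&0,6
\end{array}
\]
Local movement bounds thus need not add once a boundary matching is split between pulses. Our remedy is to use primitives whose bounds survive the loss of some boundary gates, and to separate them by layers that spread a delay to more gates.

\section{An Eight-Qubit Benchmark Family}
\subsection{Backbone and Two Primitives}
Table~\ref{tab:eight} executes a cube in three layers and then applies a one-layer \emph{ring} primitive. The matchings before and after the ring together form the cycle $2,6,7,3,5,1,0,4$. The final placement fills the same sites as the first, so the table can be repeated after renaming the atoms.

\begin{table}[t]
\caption{The cube (times 0--3) and ring (times 3--4) on eight sites. A pulse occurs at every time except 2.}
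\label{tab:eight}\centering\footnotesize
\setlength{\tabcolsep}{4pt}
\begin{tabular}{@{}c*{8}{c}l@{}}\toprule
&\multicolumn{8}{c}{Site}&\\
Time&0&1&2&3&4&5&6&7&Uncarried\\\midrule
0&&01&23&45&67&&&&\\
1&02&31&&&64&57&&&1, 6\\
2&\bl2&&&&64&07&31&5\bl&2, 6, 4, 7\\
3&26&40&73&15&&&&&none\\
4&&42&76&10&35&&&&4, 7, 1\\\bottomrule
\end{tabular}
\end{table}

\begin{lemma}[Cube bound]\label{lem:cube}
In any execution, if three gates of $P_0$ have time at least $\theta$, then at least two gates of $P_2$ have time at least $\theta+3$.
\end{lemma}
\begin{proof}
Otherwise, select three gates of $P_0$ with time at least $\theta$ and three of $P_2$ with time at most $\theta+2$. Each gate of $P_1$ has two predecessors and two successors, so it has a selected one of each. By~\eqref{eq:step}, all gates of $P_1$ have time $\theta+1$, and the selected gates have times $\theta$ and $\theta+2$.

Restrict the motion to the eight atoms and realize it in one row. At time $\theta+1$ they fill four sites. Consider either adjacent layer, directed away from that time. Each of the four sites holds a carried atom, because its pair is broken up.

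Suppose two of these sites, $X$ left of $Y$, exchange partners in this layer. Their four atoms are not all carried, since the leftmost two would remain partners. Nor does each site keep one atom, since the other two atoms would cross. So exactly one atom is uncarried. This has two consequences.
\begin{enumerate}
\item[(a)] No occupied site lies between $X$ and $Y$. Indeed, one new pair consists of carried atoms from $X$ and from $Y$, and no carried atom can lie between them.
\item[(b)] No atom $u$ left of $X$ becomes the partner of an atom $v$ right of $Y$. Indeed, some carried atom $q$ travels from one of $X,Y$ to the other. If $u$ and $v$ are both carried, $q$ stays between them. If only one is carried, it must pass $q$.
\end{enumerate}

Two of the selected gates of $P_0$ form such an exchange, and the third joins the other two sites. The same holds for $P_2$, and the two exchanges have exactly one site in common. Name the sites so that $P_0$ has an exchange on $X_1,X_2$ and a gate joining $X_3,X_4$, while $P_2$ has an exchange on $X_2,X_3$ and a gate joining $X_1,X_4$. By (a), their order is $X_1X_2X_3X_4$ or $X_4X_1X_2X_3$, up to reflection. The first violates (b) for $P_2$, and the second violates (b) for $P_0$.
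\end{proof}

\subsection{Composition and Guarantees}
Let $j=M-T$. If $j\ge1$, apply $j$ cubes with one ring between consecutive cubes. This uses $3j-1$ intervals and $4j-1$ layers. Append $T-3j+1$ rings, alternately forward and backward. If $j=0$, start from time 3 of Table~\ref{tab:eight} and use $T$ alternating rings. In both cases, repeat the last pulse $R-T-1$ more times.

\begin{theorem}[Explicit joint optimality]\label{thm:eight}
If $R\ge T+1$ and $0\le T\le M\le(4T+1)/3$, then \rtm{} is jointly optimal for this eight-qubit circuit and is attained in one row of eight sites.
\end{theorem}
\begin{proof}
The hypothesis gives $T-3j+1\ge0$, so the schedule exists and attains the tuple. Each qubit has $R$ gates and changes partner $T$ times. As in~\cite{nako}, this gives the bounds on $R$ and $T$, and it settles the case $j=0$.

For $j\ge1$, we claim that at least two final gates of the $i$th cube have time at least $4i-1$. For $i=1$, use Lemma~\ref{lem:cube} with $\theta=0$. The ring is an eight-cycle, so any two final gates of one cube share qubits with at least three initial gates of the next. These have time at least $4i$, and Lemma~\ref{lem:cube} continues the induction. After the last cube, \eqref{eq:step} adds one for each appended ring. Some gate therefore has time at least $(4j-1)+(T-3j+1)=M$.
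\end{proof}

\section{A Framework for Arbitrary Targets}
\subsection{Overview}
We construct three primitives. The \emph{critical} primitive forces any prescribed number of layers with three pulses, and it already yields every target. The \emph{robust} and \emph{mixing} primitives take the roles of the cube and the ring. They can be repeated on the same atoms, which makes the width independent of the circuit's length. The next lemma lets us concentrate on $M$.

\begin{lemma}[Completing a target]\label{lem:clock}
Let $T\le M$ and $R\ge T+1$. Suppose a motion of length $M$ has one pulse at each of at most $T+1$ times, and every circuit containing its trace needs at least $M$ layers. Then \rtm{} is jointly optimal for a circuit that uses three more atoms and two more sites.
\end{lemma}
\begin{proof}
Add pulses until exactly $T+1$ times have one. Beside the given motion, let three new atoms form $[yu][v\bl]$ and $[y\bl][uv]$ alternately at these times. Repeat the last pulse $R-T-1$ more times, and take the trace as the circuit. Qubit $u$ has $R$ gates and changes partner $T$ times. The circuit contains the original trace, so it needs $M$ layers. In particular, no layer of the constructed execution is idle, and it attains all three bounds.
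\end{proof}

\subsection{Patterns and Their Layouts}
A \emph{pattern} is a set of atoms partitioned into \emph{groups}, each a pair or a triple, together with a matching of \emph{links}. Every link joins atoms of different groups. A \emph{circuit of the pattern} applies one gate to each pair. To each triple, named $a,b,c$ in any order, it applies $ab$ and then $bc$. Finally, it applies one gate to each link.

A triple is \emph{packed} in a word if two of its atoms share a site and the third is alone in a neighboring site. The following lemma removes the compiler's freedom to run the gates at different times.

\begin{lemma}[Extraction]\label{lem:extract}
Take any execution of a circuit that contains a circuit of a pattern. There is a motion of the same length on the pattern's atoms in which
\begin{enumerate}
\item each pair shares a site at all times up to its gate;
\item each triple is packed at all times up to its first gate;
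\item each link shares a site at all times from its gate on.
\end{enumerate}
\end{lemma}
\begin{proof}
Restrict the motion to the pattern's atoms. Park each pair backward from its gate and each link forward from its gate. On every atom, the group gates occur strictly before the link gate. Hence the atoms of each pattern gate still share a site at that gate's time, and 1) and 3) hold.

A \emph{contact} of two atoms is a maximal time interval in which they share a site and neither is carried. We may replace $[uv]$ by $[u\bl][\bl v]$ throughout a contact. Inside the interval, both sides of (W2) change in the same way. A layer entering or leaving the interval carries $u$ or $v$, so there neither side changes. Split every contact in this way, except those containing a pair gate, a link gate, or the second gate of a triple on the two atoms concerned. Properties 1) and 3) persist.

Now consider a triple with gates $ab$ at time $s$ and $bc$ at time $t$. The retained contact of $b,c$ starts at a time $t_0$ with $s<t_0\le t$. A retained link contact starts after $s$ for $a$, and after $t$ for $b$ and $c$. Thus $b$ and $c$ are alone in their sites before $t_0$, and at time $s$ the atom $a$ is alone in a site next to that of $b$.

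In every word before $t_0$, erase $c$ and replace the site of $b$ by the full site of $b,c$, oriented as at $t_0$. In the layers up to $t_0$, carry $c$ exactly when $b$ is carried. Next, in every word before $s$, erase $a$ and insert its site beside that full site, exactly as at time $s$. In the layers up to $s$, carry $a$ exactly when $b$ is carried.

In each modified layer, the reinserted atoms have the same status as $b$ and the same position relative to $b$ at both ends. So (W1) and (W2) hold, and the triple is packed up to time $s$. New sites are inserted only beside the site of $b$, so they never separate neighboring sites of another triple. We can therefore process the triples one by one.
\end{proof}

Our patterns come from graphs $G$ with $n$ labeled left vertices, $n$ labeled right vertices, and three perfect matchings between the sides, colored $1,2,3$. There are $(n!)^3$ such graphs. The pattern $H(G)$ has one triple per vertex, with one atom per color, and one link per edge. Call these $6n$ atoms \emph{branch atoms}.

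A \emph{subdivision} $H$ of $G$ keeps all the triples. Each link $xy$ of $H(G)$ is either omitted or replaced by a chain of links $xu_1,v_1u_2,\ldots,v_jy$ through $j\ge0$ new pairs $\{u_i,v_i\}$. Let $K(H)$ be the number of atoms and $z(H)$ the number of omitted edges.

An \emph{$(h,m)$-layout} of $H$ is a motion of length $m$ with three properties. Each pair shares a site in the first word. Each link shares a site in the last word. The order of the branch atoms in the first word can be reached by $h$ shuffles from an order in which every triple is consecutive. Thus $h$ is a head start given only to the branch atoms. Idle layers and trivial shuffles are allowed.

The next count follows the method used for queue layouts of bounded-degree graphs~\cite{wood2008} and for atom permutations~\cite{constantinides2024}.

\begin{lemma}[Counting]\label{lem:count}
If $K\ge6$ and $n^z4^{(m+2)K}<n!$, then for some $G$, no subdivision $H$ with $K(H)\le K$ and $z(H)\le z$ has a $(0,m)$-layout.
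\end{lemma}
\begin{proof}
We encode $G$ from such a layout with $k\le K$ atoms, naming the atoms by their initial ranks. Record for each atom either that it belongs to a pair, or its side and color: $7^k$ choices. This determines the groups, because pairs are consecutive and triples are consecutive among the branch atoms. For each layer, record the sets of ranks of the carried atoms before and after it: $4^k$ choices. This determines every order. Record the final ranks of the left atoms of the links: $2^k$ choices. Finally, record the vertex labels of the triples and the right endpoints of the omitted edges: at most $(n!)^2n^z$ choices. Since
\[
\sum_{k\le K}(14\cdot4^m)^k\le2\,(14\cdot4^m)^K\le4^{(m+2)K},
\]
fewer than $(n!)^3$ graphs have an encoding.
\end{proof}

\subsection{The Critical Primitive}
Counting determines movement only up to a constant factor. To make the bound exact, we add links one at a time.

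\begin{lemma}\label{lem:critical}
For every $M\ge2$, there is a motion of length $M$ on at most $6\cdot2^{12M+14}$ atoms, with pulses at times $0$, $1$, and $M$, such that every circuit containing its trace needs at least $M$ layers.
\end{lemma}
\begin{proof}
Let $\lambda(H)$ be the least length of a motion that starts with each pair of $H$ in a site and each triple packed, and ends with each link in a site. By Lemma~\ref{lem:extract}, every circuit containing a circuit of $H$ needs at least $\lambda(H)$ layers.

Put $n=2^{12M+14}$. Then $4^{(M+1)6n}=(n/4)^n<n!$. Lemma~\ref{lem:count}, with $K=6n$, $z=0$, and $m=M-1$, gives a graph with $\lambda(H(G))\ge M$. Obtain $H_i$ from $H(G)$ by keeping only the first $i$ links of color 3 and deleting the atoms of the other links of that color. A triple that loses an atom becomes a pair. Then $H_n=H(G)$, and $\lambda(H_0)\le1$ by Lemma~\ref{lem:two}.

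Take a motion attaining $\lambda(H_{i-1})$. The pattern $H_i$ adds an atom $x$ to a pair with initial site $[u_1u_2]$, an atom $y$ to a pair with initial site $[v_1v_2]$, and the link $xy$. Insert $[xy]$ immediately left of $[v_1v_2]$ in the first word, and park it until the end. Then prepend a word obtained as follows. Move $x$ immediately left of $u_1$, and form $[xu_1][u_2\bl]$ and $[yv_1][v_2\bl]$. In every other triple, keep the order and pair the middle atom with its other neighbor. Leave the other pairs unchanged.

The new layer is valid: it carries every atom except $x$, and $x$ stays in a left slot. All triples are packed in the new first word, so $\lambda(H_i)\le\lambda(H_{i-1})+1$.

Choose the first $i$ with $\lambda(H_i)\ge M$. Then $i\ge1$ and $\lambda(H_{i-1})=M-1$, so the motion just built has length $M$. Its pulses at times $0$ and $1$ execute the group gates of $H_i$, and its pulse at time $M$ executes the links. Its trace thus contains a circuit of $H_i$.
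\end{proof}

\subsection{The Robust Primitive}
The bound for the critical primitive may disappear when one gate is removed. To repeat a primitive, we need an exact bound that tolerates many missing boundary gates. We first show that a head start can be exchanged for extra pairs. Subdividing edges to simplify a linear layout is a familiar device in graph drawing~\cite{dujmovic2005}.

\begin{lemma}[Folding]\label{lem:fold}
Suppose $H$ has an $(h,m)$-layout with $h,m\ge1$, and let $k=\lceil h/(2m)\rceil$. Then some subdivision with the same omitted edges and at most $K(H)+12nk$ atoms has a $(0,m+3)$-layout.
\end{lemma}
\begin{proof}
Pad the head start to a sequence $L_0,\ldots,L_{2km}$ of orders of the branch atoms. Take copies $B^0,\ldots,B^{2k}$ of these atoms, and run the following motions side by side in this order. For $i<2k$, the atoms of $B^i$ are alone in left slots. They pass through $L_{im},\ldots,L_{(i+1)m}$, forward if $i$ is even and backward if $i$ is odd. The last motion is the given layout, with $B^{2k}$ as its branch atoms.

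For odd $i$, the copy $B^i$ ends in the same order as $B^{i-1}$ and starts in the same order as $B^{i+1}$. Append one layer that carries each atom $x^i$ of each odd copy into the free slot beside $x^{i-1}$. Also prepend two layers, which we describe backward in time. The first reshapes the word so that every atom of $B^{2k}$ is alone in a left slot, keeping the old pairs together. The second carries each atom $x^i$ of each odd copy into the free slot beside $x^{i+1}$. All three layers preserve the order of the carried atoms.

Declare $B^0$ to be the branch atoms. For odd $i$, make $x^{i-1}x^i$ a link and $\{x^i,x^{i+1}\}$ a pair. The copy $x^{2k}$ inherits the old link of $x$. If $x$ had no link, delete $x^1,\ldots,x^{2k}$. This is the required subdivision and layout.
\end{proof}

Fix an integer $m_0\ge11$, and define
\begin{equation}
\begin{aligned}
m_1&=100(m_0+3)+3,&\Lambda&=64m_1,\\
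n&=2^{2(m_0+2)\Lambda+3},&\kappa&=n/(4\Lambda).
\end{aligned}
\label{eq:parameters}
\end{equation}
Choose $G$ by Lemma~\ref{lem:count} with $m=m_0$, $K=\Lambda n/2$, and $z=n/2$. The lemma applies because $n^z4^{(m+2)K}=(n/\sqrt8)^n<(n/e)^n<n!$. Let
\[
\Phi(h,m)=\min_H\bigl(K(H)+\Lambda z(H)\bigr),
\]
where $H$ ranges over the subdivisions of $G$ that have an $(h,m)$-layout. Omitting every edge shows that $\Phi(h,m)\le6n+3n\Lambda\le4n\Lambda$.

Our schedule will spend four layers on preparation, which a competing execution could use as an additional head start. We therefore need parameters at which those four layers do not compensate for the loss of one full layer.

\begin{lemma}\label{lem:gap}
There are $h\in\{0,4,8,12\}$ and $m_0-2\le m\le m_1$ with
\begin{equation}
\Phi(h+4,m-1)\ge\Phi(h,m)+n.
\label{eq:gap}
\end{equation}
\end{lemma}
\begin{proof}
The choice of $G$ gives $\Phi(0,m_0)>\Lambda n/2$. A head start of $\log_2n+3\le2(m_0+3)\Lambda$ shuffles reaches any order of the $6n$ branch atoms. With this head start, $H(G)$ has layouts of every length. Folding a layout of length $m_1-3$ gives
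\[
\Phi(0,m_1)\le6n+12n(\Lambda/100+1)\le\Lambda n/4.
\]
The total decrease from $m_0$ to $m_1$ exceeds $\Lambda n/4=16m_1n$. Hence some $m^*$ with $m_0<m^*\le m_1$ has
\[
\Phi(0,m^*-1)\ge\Phi(0,m^*)+16n.
\]
Since $m^*-4\ge8$, Lemma~\ref{lem:fold} with $k=1$ also gives
\[
\Phi(0,m^*-1)\le\Phi(16,m^*-4)+12n.
\]
Thus $\Phi(4i,m^*-i)$ increases by at least $4n$ as $i$ goes from $0$ to $4$. One of the four steps increases it by at least $n$.
\end{proof}

Fix such $h$ and $m$, a subdivision $H$ attaining $\Phi(h,m)$, and an $(h,m)$-layout of $H$ with first word $w$. The robust primitive is the following motion of length $\mu=h+4+m$.
\begin{enumerate}
\item At time $0$, the triples stand in the order from which the head start begins, each as $[ab][c\bl]$. The first layer reshapes them to $[a\bl][bc]$. The second puts each branch atom alone in a left slot. The next $h$ layers perform the head start.
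\item Each pair, written $[uv]$ in $w$, receives a helper atom $y$. The blocks $y,u,v$ start to the right of the branch atoms, in their order in $w$. They are carried in each of the first $h+4$ layers, forming $[y\bl][uv]$ at even times and $[yu][v\bl]$ at odd times.
\item Layer $h+3$ leaves the branch atoms uncarried and interleaves the blocks with them as in $w$. Layer $h+4$ reshapes the word to $w$, with the sites $[y\bl]$ inserted.
\item The last $m$ layers run the layout with the helpers parked.
\end{enumerate}
Pulses occur at times $0,1,\ldots,h+4$ and $\mu$. The primitive has at most $17$ intervals and at most $6n\Lambda$ atoms, and $m_0<\mu=O(m_0)$. Its \emph{entry gates} are the gates at time $0$, one per group. Its \emph{exit gates} are the link gates at time $\mu$.

\begin{lemma}[Robust bound]\label{lem:robust}
Consider any execution of a circuit containing the trace of the robust primitive, and any integer $\theta$. If fewer than $\kappa$ entry gates have time less than $\theta$, then at least $\kappa$ exit gates have time at least $\theta+\mu$. The same holds for the reversed primitive, with entry and exit gates interchanged.
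\end{lemma}
\begin{proof}
Call an entry gate \emph{bad} if its time is less than $\theta$, and an exit gate \emph{bad} if its time is at least $\theta+\mu$. Suppose fewer than $\kappa$ of each kind are bad. Omit every edge whose chain has a bad exit gate or meets a group with a bad entry gate, and remove the pairs on these chains. A bad entry gate affects at most three edges, and a bad exit gate affects one. Fewer than $4\kappa=n/\Lambda$ edges are lost, so the resulting subdivision $H'$ satisfies
\[
K(H')+\Lambda z(H')<\Phi(h,m)+n.
\]

The trace contains a circuit of $H$ whose pair gates are those of the primitive's pulse at time $h+4$. In each pair, $u$ changes partner $h+4$ times between its entry gate and this gate. For each pair of $H'$, this gate therefore has time at least $\theta+h+4$ in the execution.

Apply Lemma~\ref{lem:extract}, extend the resulting motion by idle layers at both ends, and restrict it to $H'$. A triple with a bad entry gate has no links in $H'$, so we may erase it and keep it packed at the right end of every word. Now all triples are packed at time $\theta$. All pairs share sites at time $\theta+h+4$, and all links share sites at time $\theta+\mu-1$. The motion between these last two times is an $(h+4,m-1)$-layout of $H'$, contrary to~\eqref{eq:gap}.

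We have shown that at least $\kappa$ gates of one kind are bad. This statement is symmetric under the time reversal $t\mapsto2\theta+\mu-1-t$, which proves the last assertion.
\end{proof}

There are at least $2n\ge\kappa$ entry gates, and the lemma with $\theta=0$ gives at least $\kappa$ exit gates. Both numbers are at most $K(H)/2\le2n\Lambda$.

\subsection{The Mixing Primitive}
Consider the placement at either end of the robust primitive. Call the sites of its entry or exit gates \emph{ports}, and number them $1,\ldots,p$ from left to right. We need to spread a delay from $\kappa$ ports to all but fewer than $\kappa$ ports, in far fewer than $\mu$ layers. We use the known expansion of a random set of cyclic shifts~\cite{alon1994}. For the use of shifts as order-preserving expanders, see~\cite{dvir2011,dvir2010}.

Let $\varepsilon=1/(48\Lambda^2)$, and let $d$ be the least integer with $2^d\ge4\varepsilon^{-2}\ln(16n\Lambda)$. Put $\ell=2d+2$. By~\eqref{eq:parameters}, $\ell=O(\log m_0)$.

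\begin{lemma}[Shifts]\label{lem:shifts}
There is a list of $2^d$ integers in $(-p,p]$ such that any two sets $X,Y\subseteq\{1,\ldots,p\}$ of size at least $\kappa$ have elements $i\in X$ and $i'\in Y$ for which $i'-i$ is a nonzero member of the list.
\end{lemma}
\begin{proof}
Let $N=2p\le4n\Lambda$, and choose the members independently and uniformly in $\mathbb Z_N$. For a character $\chi$, let $\beta_\chi$ be its average over the list. If $\chi$ is nontrivial, Hoeffding's inequality for the real and imaginary parts gives $\Pr[|\beta_\chi|\ge\varepsilon]\le4\exp(-2^d\varepsilon^2/4)\le1/N$. So some list has $|\beta_\chi|<\varepsilon$ for all $N-1$ nontrivial characters.

Since $\kappa\ge6$, we can shrink $X$ and $Y$ to disjoint sets of size at least $\kappa/3\ge\varepsilon N$. Write $\widehat X(\chi)=\sum_{x\in X}\chi(x)$. By Fourier inversion, the Cauchy--Schwarz inequality, and Parseval's identity, the average of $|(X+s)\cap Y|$ over the list is
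\[
\frac1N\sum_\chi\beta_\chi\widehat X(\chi)\overline{\widehat Y(\chi)}
>\frac{|X||Y|}{N}-\varepsilon\sqrt{|X||Y|}\ge0.
\]
Hence $i'-i\equiv s\pmod N$ for some $i\in X$, $i'\in Y$, and member $s$. Representing $s$ in $(-p,p]$ makes this an equality, and disjointness gives $s\ne0$.
\end{proof}

Realize the robust primitive in one row. Let \emph{region} $0$ be an interval of $W$ sites that contains all its sites and $2n\Lambda$ unused sites at each end. By Lemma~\ref{lem:row}, we may take $W=O(n\Lambda\mu)$. Use empty sites at the two ends to extend the port numbering to $1-p,\ldots,2p$. Region $\alpha$ is the translate of region $0$ by $\alpha W$ sites, with the same numbering.

For $1\le j\le d$, put $\delta_j=3^j$ for the entry ports and $\delta_j=3^{d+j}$ for the exit ports. Let $Z_0=\{0\}$ and $Z_j=Z_{j-1}\cup(Z_{j-1}+\delta_j)$. For each $j$ and $\alpha\in Z_{j-1}$, put new atoms in the left slots of ports $1,\ldots,p$ of region $\alpha+\delta_j$, and in the right slots of these ports in region $\alpha-\delta_j$. By uniqueness of balanced ternary expansions, all these regions, for both ends together, are distinct and nonzero. Assign the shifts of Lemma~\ref{lem:shifts} to the $2^d$ regions $\alpha\in Z_d$, writing $s_\alpha$.

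The mixing primitive has a pulse at every time and the following $\ell$ layers.
\begin{enumerate}
\item For $1\le j\le d$, layer $j$ carries the right atoms of the ports in regions $\alpha$ and $\alpha-\delta_j$, for all $\alpha\in Z_{j-1}$. It translates them by $\delta_jW$ sites. Afterward, ports $1,\ldots,p$ are full in every region of $Z_j$.
\item Layer $d+1$ carries the right atom of each port $i\in\{1,\ldots,p\}$ to the right slot of port $i+s_\alpha$, in every region $\alpha\in Z_d$.
\item The last $d+1$ layers undo the first $d+1$.
\end{enumerate}
Each layer preserves the order of its carried atoms, and each destination is empty or is vacated in the same layer. The primitive ends in the placement where it began.

\begin{lemma}[Mixing bound]\label{lem:mix}
In any execution, consider the gates at the ports of region $0$ in the first and last pulses of the mixing primitive. If at least $\kappa$ of the first have time at least $\theta$, then fewer than $\kappa$ of the last have time less than $\theta+\ell$.
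\end{lemma}
\begin{proof}
Otherwise, Lemma~\ref{lem:shifts} gives a port $i$ of the first kind and a port $i'=i+s_\alpha\ne i$ of the second. During the first $d$ layers, follow port $i$ from region $0$ to region $\alpha$. Use the left atom to stay in a region and the right atom to advance by $\delta_j$; both receive new partners in each layer. Next, follow the right atom to port $i'$, and then the left atom of that port while the shift is undone. Finally, follow port $i'$ back to region $0$. Consecutive gates on this chain share exactly one qubit. By~\eqref{eq:step}, its last gate has time at least $\theta+\ell$, a contradiction.
\end{proof}

\subsection{Composition and Guarantees}
A \emph{round} is one traversal of the robust primitive, followed by the mixing primitive at the end just reached. Successive rounds traverse the robust primitive alternately forward and backward, and consecutive primitives share their boundary pulse. A round has $\mu+\ell$ layers and at most $17+\ell$ intervals. All rounds reuse the same atoms and sites. These lie in a row of at most $3^{2d+1}W=2^{O(m_0^2)}$ sites.

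\begin{theorem}[Characterization of jointly optimal targets]\label{thm:main}
A tuple \rtm{} of nonnegative integers is jointly optimal for some circuit if and only if $R\ge T+1$ and
\begin{equation}
2\le T\le M\qquad\text{or}\qquad T=M\le1.
\label{eq:region}
\end{equation}
For such a tuple with $T\ge2$, let $\gamma=\max\{2,\lceil M/T\rceil\}$, and let $Q$ be the least width of such a circuit. Then
\begin{equation}
\frac MT-3<\log_2Q\le\min\bigl\{12M+17,\;C\gamma^2\log_2^2\gamma\bigr\}
\label{eq:width}
\end{equation}
for an absolute constant $C$. The circuits giving the upper bounds have optimal executions in a single row, of $2^{O(M)}$ and $2^{O(\gamma^2\log^2\gamma)}$ sites, respectively.
\end{theorem}
\begin{proof}
\emph{Necessity.} Every execution has $R\ge T+1$ and $M\ge T$. If $T=0$, one placement serves all nonempty pulses, so no movement is needed. If $T=1$, these pulses use two matchings, one after the other. Lemma~\ref{lem:two} then gives an execution with at most one layer. This proves~\eqref{eq:region}.

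Any two words on $Q$ atoms are joined by a reshaping, $\lceil\log_2Q\rceil$ shuffles, and another reshaping. Use this motion in each interval of an optimal execution. The minimality of $M$ gives $M\le T(\lceil\log_2Q\rceil+2)$, which implies the lower bound in~\eqref{eq:width}.

\emph{Sufficiency.} Theorem~\ref{thm:eight} covers $T=M\le1$. For $2\le T\le M$, apply Lemma~\ref{lem:clock} to the critical primitive. The width is at most $6\cdot2^{12M+14}+3\le2^{12M+17}$, and Lemma~\ref{lem:row} bounds the number of sites.

\emph{Width in terms of $\gamma$.} The value $\ell$ depends only on $m_0$ and is $O(\log m_0)$. We can therefore choose $m_0=O(\gamma\log\gamma)$ with
\begin{equation}
m_0\ge2\gamma(17+\ell).
\label{eq:choice}
\end{equation}
If $T<2(\mu+\ell)$, then $M\le\gamma T=O(m_0^2)$, and the critical primitive already meets the claimed bound.

Otherwise, write $M=k(\mu+\ell)+r$ with $0\le r<\mu+\ell$. Apply $k$ rounds. Then use $r$ further layers that alternately perform and undo the first layer of the last mixing primitive, with a pulse after each. By~\eqref{eq:choice} and $\mu>m_0$, the number of intervals is at most
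\[
k(17+\ell)+r\le\frac{\gamma T(17+\ell)}{m_0}+\frac T2\le T.
\]

Consider any execution of a circuit containing this trace. We claim that, among the gates at the ports of region $0$ after $j$ rounds, fewer than $\kappa$ have time less than $j(\mu+\ell)$. For $j=0$, these are the first entry gates and the claim is trivial. If it holds for $j$, Lemma~\ref{lem:robust} gives at least $\kappa$ port gates at the opposite end with time at least $j(\mu+\ell)+\mu$. Lemma~\ref{lem:mix} then gives the claim for $j+1$.

There are at least $\kappa$ ports, so some port gate after $k$ rounds has time at least $k(\mu+\ell)$. Its left atom changes partner $r$ more times. The execution thus has at least $M$ layers. Lemma~\ref{lem:clock} completes the target, using $2^{O(m_0^2)}=2^{O(\gamma^2\log^2\gamma)}$ atoms and sites.
\end{proof}

\subsection{Filler and Generation Cost}
NAKO's workload completion~\cite{nako} applies to both theorems. Idle qubits, static pairs at unused sites, and single-qubit gates leave the reference costs unchanged. The completed circuit contains the original one, so all three lower bounds persist. The family of Theorem~\ref{thm:eight} fits NAKO's eight-site workspace, and its backbone is generated in $O(R)$ steps.

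The primitives of Theorem~\ref{thm:main} are computable, since $G$, $\lambda$, $\Phi$, and the shifts are all determined by finite searches. For a fixed $\gamma$, only finitely many primitives are needed. Once they are found, every target with $M\le\gamma T$ is generated in time linear in the output size. We do not have an efficient way to find them, and the widths guaranteed by our constants far exceed present hardware. For $(4T+1)/3<M\le3T/2$, NAKO remains the smaller construction, with its guarantee restricted to minimum $R$.

\section{Conclusion}
We determined exactly which counts of Rydberg stages, routing intervals, and movement layers can be minimized together on a circuit. Beyond the inequalities satisfied by every schedule, the only restriction is that $T\le1$ forces $M=T$. The guarantees hold against all dependency-preserving executions, including those with extra pulses. The least width is $2^{\Theta(M)}$ for fixed $T\ge2$, and it is bounded whenever $M/T$ is bounded. Eight qubits suffice explicitly for $M\le(4T+1)/3$.

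Two questions remain. The first is whether the exponent $\gamma^2\log^2\gamma$ in~\eqref{eq:width} can be reduced to the linear lower bound. The second is whether larger ratios can be reached by explicit primitives small enough for present compilers.

\end{document}
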